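\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}

\begin{document}

\title[Proportional Mean Almost Periodicity]{Oscillating Sequences and Proportional Mean Almost Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define proportionally mean almost periodic flows and prove that they are exactly the flows which are linearly disjoint from all bounded oscillating sequences. This replaces the sufficient condition of Fan and Jiang by a necessary and sufficient one. The convergence remains uniform on minimal sets, and the growth condition on the sequence is relaxed to uniform integrability. The proof rests on a formula valid for every order of oscillation: the largest correlation of a bounded sequence with an oscillating sequence of modulus at most one is its mean distance to the sums of polynomial phases whose amplitudes have bounded variation on dyadic intervals. Thus the flows disjoint from all oscillating sequences of any given order are also determined. The examples include minimal analytic flows on the $2$-torus which are not uniquely ergodic.
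\end{abstract}

\maketitle

\section{\bf Introduction}

By a {\em flow} $\cX=(X,T)$ we mean a continuous self-map $T$ of a compact metric space $(X,d)$. Its {\em observables} are the sequences $(f(T^nx))_{n\ge1}$ with $f\in C(X)$ and $x\in X$. A complex sequence $c=(c_n)$ is {\em linearly disjoint} from $\cX$ when
\begin{equation}\label{disj}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nc_nf(T^nx)=0
\end{equation}
for all such $f$ and $x$. According to Sarnak's conjecture~\cite{Sa}, this should hold whenever $c$ is the M\"obius function and $\cX$ has zero topological entropy.

Write $e(t)=e^{2\pi it}$. Fan and Jiang~\cite{FJ} call $c$ {\em oscillating} if $\sum_{n\le N}c_ne(nt)=o(N)$ for every real $t$. Davenport~\cite{Da} showed that the M\"obius function has this property. The main theorem of~\cite{FJ} concerns oscillating sequences with
\begin{equation}\label{growth}
\sum_{n=1}^N|c_n|^\lambda=O(N)\quad\text{for some }\lambda>1.
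\end{equation}
It says that they are linearly disjoint from every flow which is minimally mean attractable ({\bf MMA}) and minimally mean-L-stable ({\bf MMLS}), with uniform convergence on each minimal set.

These two hypotheses were later verified for interval maps and graph maps of zero entropy by Jiang~\cite{J2} and by Li, Oprocha, Yang and Zeng~\cite{LOYZ}. Oscillation of higher order gives disjointness from affine distal flows on tori~\cite{J1}, from flows of quasi-discrete spectrum~\cite{Fan}, and from {\bf MMA} flows whose minimal sets have quasi-discrete spectrum of bounded order~\cite{J3}. Shi~\cite{Shi} characterized the oscillating sequences of each order by their disjointness from certain flows. For the M\"obius function itself, deeper arithmetic gives more (see~\cite{HWY,HWZ}), and we claim no new case of Sarnak's conjecture. All the conditions on the flow in these works are sufficient conditions.

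In this paper we find the exact condition. Put
$$
\bar d_N(x,y)=\frac1N\sum_{n=1}^Nd(T^nx,T^ny).
$$
We will prove that {\em $\cX$ is linearly disjoint from all oscillating sequences satisfying (\ref{growth}) if and only if, for every $x\in X$ and $\epsilon>0$, there is a constant $C$ such that the set
$$
\{h\in\N\;|\;\bar d_N(x,T^hx)\le\epsilon\ \text{ for all }N\ge Ch\}
$$
is relatively dense}. In that case (\ref{disj}) is uniform on minimal sets, and (\ref{growth}) may be weakened to {\em uniform integrability}:
\begin{equation}\label{ui}
\lim_{R\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N,\ |c_n|>R}|c_n|=0.
\end{equation}

The necessity comes from a duality formula. For every bounded sequence $a$ and every order $r\in\N\cup\{\infty\}$,
\begin{equation}\label{formula}
\sup_{c}\,\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^Nc_na_n\Big|
=\inf_{p}\,\limsup_{N\to\infty}\frac1N\sum_{n=1}^N|a_n-p_n|.
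\end{equation}
Here $c$ runs over the oscillating sequences of order $r$ with $|c_n|\le1$. The sequence $p$ runs over the finite sums of terms $b_ne(P(n))$, where $P$ is a real polynomial of degree at most $r$ and $b$ is bounded, with uniformly bounded variation on dyadic intervals.

Two earlier results are close to (\ref{formula}). The bounded oscillating sequences form the orthogonal complement of the Besicovitch almost periodic sequences (see Lenz and Strungaru~\cite[Corollary 10.2]{LSt} for a version for measures). Formula (\ref{formula}) identifies the second complement, which is strictly larger. Rauzy~\cite{Ra} (see also Losert and Rindler~\cite{LR}) described the sequences whose addition preserves uniform distribution modulo one in terms of sequences constant on lacunary blocks. His theorem may be seen as a qualitative prototype of order zero. Starting from order one, uncountably many frequencies have to be controlled at once.

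The paper is arranged as follows. Section 2 gives ways of constructing oscillating sequences. Section 3 introduces proportional mean almost periodicity (Definition~\ref{pmap}) and compares it with {\bf MMA} and {\bf MMLS}. In Section 4 we prove the duality formula (Theorem~\ref{dual}) and characterize disjointness for every order (Theorem~\ref{allorders}). Section 5 contains the main result (Theorem~\ref{main}). In Section 6 we show that (\ref{ui}) is necessary at the level of single orbits, and we find all moment conditions which can replace (\ref{growth}) (Theorem~\ref{sharp}). In Section 7 we examine a family of Furstenberg skew products with parameter $u\in\ell^\infty$. The theorem of Fan and Jiang applies exactly when $u\in\ell^1$, while disjointness holds exactly when $u\in\ell^2$ (Theorem~\ref{skew}). In Section 8 we see that disjointness is not determined by the minimal sets and the invariant measures.

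\section{\bf Oscillating Sequences}

Let $\N=\{1,2,\dots\}$ and $\T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t$ to the integers. For complex sequences indexed by $\N$ we write
$$
\langle c,a\rangle_N=\frac1N\sum_{n=1}^Nc_na_n,\qquad
\|a\|_N=\frac1N\sum_{n=1}^N|a_n|,\qquad (S^ha)_n=a_{n+h}.
$$
A sequence is {\em $1$-bounded} if all its terms have modulus at most $1$.

For $s\in\N$, let $\cP_s$ be the group of maps $P(n)=\sum_{j=1}^s\alpha_j\binom nj$ with $\alpha_j\in\T$. We identify it with the compact group $\T^s$, and we put $\cP_\infty=\bigcup_s\cP_s$. Modulo one and up to constants, $\cP_s$ consists of the real polynomials of degree at most $s$. The sequence $(e(P(n)))$ is denoted by $e(P)$. Throughout, $r\in\N\cup\{\infty\}$.

\begin{definition}[\cite{FJ,Fan,J1}]
A sequence $c$ is {\em oscillating of order $r$} if $\langle c,e(P)\rangle_N\to0$ for every $P\in\cP_r$. When no order is mentioned, the order is $1$.
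\end{definition}

No growth condition is included in this definition. We begin with a uniform version of Weyl's theorem.

\begin{lemma}\label{weyl}
Suppose $P_k\to P$ in $\cP_s$, where $P$ is not a torsion element. If $N_k\to\infty$ and $m_k\le N_k$, then $\sum_{n\le m_k}e(P_k(n))=o(N_k)$.
\end{lemma}

\begin{proof}
We use Weyl's inequality in the following form (see~\cite[Proposition 4.3]{GT}). For $\gamma>0$ there is an integer $Q=Q(s,\gamma)$ such that, if an element of $\cP_s$ with coefficients $\alpha_j$ has exponential sum of modulus at least $\gamma m$ over $[1,m]$, then some $1\le q\le Q$ satisfies $\|q\alpha_j\|\le Qm^{-j}$ for all $j$. If the sums in the lemma had modulus at least $\gamma N_k$ along a subsequence, then $m_k\to\infty$ along it, and we would get $Q!\,P=0$.
\end{proof}

For a sequence $b$ and $N\in\N$, define
$$
\Phi_{b,N}(P)=\frac1N\max_{m\le N}\Big|\sum_{n=1}^mb_ne(P(n))\Big|.
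$$
Finite pieces on which $\Phi$ is small can be glued into an oscillating sequence.

\begin{lemma}\label{glue}
Let $b^k$ be $1$-bounded sequences and let $N_k\to\infty$. Suppose $\Phi_{b^k,N_k}(P)\to0$ for every $P\in\cP_r$. Then for each $0<\delta<1$ there is a $1$-bounded oscillating sequence $c$ of order $r$ such that $\|c-b^k\|_{N_k}\le2\delta$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $N_{k-1}\le\delta N_k/k$. Put $c_n=b^k_n$ if $\delta N_k<n\le N_k$, and $c_n=0$ if there is no such $k$. Then $\|c-b^k\|_{N_k}\le2\delta$. For $\delta N_k<N\le\delta N_{k+1}$ we have
$$
|\langle c,e(P)\rangle_N|\le\frac{N_{k-1}+2N_k\Phi_{b^k,N_k}(P)}{N}\le\frac1k+\frac2\delta\Phi_{b^k,N_k}(P),
$$
which tends to zero.
\end{proof}

The next proposition is the key step. It says that in looking for such pieces we need only control finitely many phases at a time. It is modelled on the theorem of Bourgain, Fremlin and Talagrand~\cite{BFT} that closure is sequential closure in compact sets of functions of the first Baire class. We give a direct proof.

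\begin{proposition}\label{select}
Let $\cB$ be a set of pairs $(b,N)$, where $b$ is $1$-bounded and $N\in\N$. Suppose that for every finite $F\subset\cP_r$ and every $k\in\N$ the set
$$
\cB(F,k)=\{(b,N)\in\cB\;|\;N\ge k\text{ and }\Phi_{b,N}\le1/k\text{ on }F\}
$$
is non-empty. Then there are $(b^k,N_k)\in\cB$ with $N_k\to\infty$ and $\Phi_{b^k,N_k}(P)\to0$ for every $P\in\cP_r$.
\end{proposition}

\begin{proof}
For $s,l\in\N$ with $s\le r$, consider the compact set
$$
Z_{s,l}(b,N)=\{0\}\cup\{P\in\cP_s\;|\;\Phi_{b,N}(P)\ge1/l\}.
$$
The non-empty compact subsets of $\cP_s$ form a compact space under the Hausdorff metric. So $Z(b,N)=(Z_{s,l}(b,N))_{s,l}$ is a point of a countable product of such spaces, which is compact and metrizable. The closures of the sets $Z(\cB(F,k))$ have the finite intersection property. Let $W=(W_{s,l})$ belong to all of them.

We claim that each $W_{s,l}$ is countable. Choose $(b^k,N_k)\in\cB(\emptyset,k)$ with $Z(b^k,N_k)\to W$. Suppose $P_1,\dots,P_J\in W_{s,l}\setminus\{0\}$ lie in distinct cosets of the torsion subgroup. Take $P_{i,k}\in Z_{s,l}(b^k,N_k)$ with $P_{i,k}\to P_i$. For large $k$ these are non-zero. Hence there are $m_{i,k}\le N_k$ and numbers $\zeta_{i,k}$ of modulus one such that the sequences
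$$
v^{i,k}=\zeta_{i,k}1_{[1,m_{i,k}]}e(P_{i,k})
$$
satisfy $\langle b^k,v^{i,k}\rangle_{N_k}\ge1/l$. By the Cauchy--Schwarz inequality, and Lemma~\ref{weyl} for the cross terms,
$$
\frac{J^2}{l^2}\le\frac1{N_k}\sum_{n\le N_k}\Big|\sum_{i=1}^Jv^{i,k}_n\Big|^2\le J+o(1).
$$
Thus $J\le l^2$. The torsion subgroup of $\cP_s$ is countable, so the claim follows.

Let $F_k$ be finite sets increasing to the countable set $W^*=\bigcup_{s,l}W_{s,l}$. Make a new choice of pairs $(b^k,N_k)\in\cB(F_k,k)$ with $Z(b^k,N_k)\to W$. Then $\Phi_{b^k,N_k}\to0$ on $W^*$. If $P\in\cP_s\setminus W^*$, then for each $l$ the point $P$ is at a positive distance from $W_{s,l}$. So for large $k$ it lies outside $Z_{s,l}(b^k,N_k)$, and $\Phi_{b^k,N_k}(P)<1/l$.
\end{proof}

Finally, a Salem--Zygmund type argument allows us to pass to signs.

\begin{lemma}\label{signs}
Let $c$ be a real $1$-bounded oscillating sequence of order $r$. Let $a^k$ be $1$-bounded sequences and $N_1<N_2<\cdots$. There is an oscillating sequence $\xi$ of order $r$ with values $\pm1$ such that $\langle\xi-c,a^k\rangle_{N_k}\to0$.
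\end{lemma}

\begin{proof}
Let $\xi_n=\pm1$ be independent with mean $c_n$. For a $1$-bounded $v$, Hoeffding's inequality gives
$$
\mathbb P\big(|\langle\xi-c,v\rangle_N|>N^{-1/3}\big)\le4\exp(-N^{1/3}/4).
$$
Apply this with $v=a^k$ and $N=N_k$. For each $s$ and $N$, apply it also with $v=e(P)$ for the $N^{s(s+1)}$ elements $P\in\cP_s$ whose coefficients are multiples of $N^{-s-1}$. Every element of $\cP_s$ is within $s/N$ of one of these on $[1,N]$. By the Borel--Cantelli lemma, almost every $\xi$ has the required properties.
\end{proof}

\section{\bf Proportional Mean Almost Periodicity}

A set $B\subset\N$ is {\em relatively dense} if, for some $L\ge1$, it meets $[h,h+L]$ for every $h\in\N$.

\begin{definition}\label{pmap}
A non-empty set $Y\subset X$ is {\em uniformly proportionally mean almost periodic} (uniformly {\bf PMAP}) if for every $\epsilon>0$ there are $C\ge1$ and a relatively dense set $B\subset\N$ such that
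$$
\bar d_N(x,T^hx)\le\epsilon\qquad(x\in Y,\ h\in B,\ N\ge Ch).
$$
A point $x$ is {\bf PMAP} if this holds for $Y=\{x\}$. The flow $\cX$ is {\bf PMAP} if each of its points is {\bf PMAP}.
\end{definition}

If one asks only that $\limsup_N\bar d_N(x,T^hx)\le\epsilon$ for $h\in B$, one gets the mean almost periodic points, which Lenz, Spindeler and Strungaru~\cite{LSS} used to characterize pure point spectrum. Our additional demand is that an almost period be visible after a time proportional to its length.

Let us recall the notions of~\cite{FJ}. A flow is {\em mean-L-stable} ({\bf MLS}) if for every $\epsilon>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $\limsup_N\bar d_N(x,y)<\epsilon$. By~\cite{LTY} this agrees with the original definition of Fomin~\cite{Fo}. A flow is {\bf MMLS} if all its minimal sub-flows are {\bf MLS}. A point $x$ is {\em mean attracted} to a minimal set $K$ if
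$$
\inf_{z\in K}\limsup_{N\to\infty}\bar d_N(x,z)=0.
$$
A flow is {\bf MMA} if each point is mean attracted to some minimal set.

\begin{proposition}\label{contain}
A point which is mean attracted to an {\bf MLS} minimal set is {\bf PMAP}. Hence every {\bf MMA} and {\bf MMLS} flow is {\bf PMAP}.
\end{proposition}

\begin{proof}
Let $x$ be the point, $K$ the minimal set, and $\epsilon>0$. Choose $z\in K$ and $N_0\in\N$ with $\bar d_N(x,z)\le\epsilon$ for $N\ge N_0$. A minimal {\bf MLS} flow is equicontinuous in the mean~\cite[Section 3.2]{HLTXY}. That is, there is $\delta>0$ such that $\sup_N\bar d_N(y,y')\le\epsilon$ whenever $y,y'\in K$ and $d(y,y')<\delta$. By minimality, $B=\{h\;|\;d(z,T^hz)<\delta\}$ is relatively dense. For $h\in B$ and $N\ge N_0h$,
$$
\bar d_N(x,T^hx)\le\bar d_N(x,z)+\bar d_N(z,T^hz)+2\bar d_{2N}(z,x)\le4\epsilon.
$$
\end{proof}

Sections 7 and 8 show that a {\bf PMAP} flow can fail to be {\bf MMLS} and can fail to be {\bf MMA}.

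\section{\bf Duality}

For a sequence $b$, put
$$
V(b)=\sup_n|b_n|+\sup_{j\ge0}\sum_{2^j\le n<2^{j+1}}|b_{n+1}-b_n|.
$$
This is the norm familiar from the Marcinkiewicz multiplier theorem. For example, it is finite for $b_n=e(\log n)$, and $V(1_{[1,m]})=2$. We have $V(bb')\le V(b)V(b')$.

\begin{definition}
For a finite set $F\subset\cP_r$ and $M>0$, let
$$
\cM(F,M)=\Big\{\sum_{P\in F}b^Pe(P)\;\Big|\;V(b^P)\le M\text{ for all }P\in F\Big\}.
$$
The union of these sets is denoted by $\cM_r$, and the sequences $b^P$ are called {\em amplitudes}. A bounded sequence $a$ is in the {\em mean closure} of $\cM_r$ if $\inf_{p\in\cM_r}\limsup_N\|a-p\|_N=0$.
\end{definition}

Each $\cM(F,M)$ is convex, invariant under multiplication by numbers of modulus one, and compact for pointwise convergence. The set $\cM_r$ is an algebra closed under complex conjugation.

\begin{lemma}\label{abel}
If $\langle c,e(P)\rangle_N\to0$ for each $P\in F$, then $\langle c,p\rangle_N\to0$ uniformly in $p\in\cM(F,M)$.
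\end{lemma}

\begin{proof}
Fix $P\in F$ and let $A(n)=n\Phi_{c,n}(P)$, so that $A(n)=o(n)$. If $V(b)\le M$, summation by parts gives
$$
\Big|\sum_{n\le N}c_nb_ne(P(n))\Big|\le MA(N)+M\sum_{2^j\le N}A(2^{j+1})=o(N).
$$
\end{proof}

In order to treat uniform convergence at the same time, we work with a non-empty family $\cA$ of $1$-bounded sequences. Define
$$
\kappa_r(\cA)=\sup_c\,\limsup_{N\to\infty}\,\sup_{a\in\cA}|\langle c,a\rangle_N|,
$$
where $c$ runs over the $1$-bounded oscillating sequences of order $r$. Define $\Delta_r(\cA)$ to be the infimum of all $\epsilon>0$ for which there are a finite $F\subset\cP_r$ and numbers $M$, $N_0$ such that
\begin{equation}\label{approx}
\forall a\in\cA\quad\exists p\in\cM(F,M)\quad\forall N\ge N_0:\qquad\|a-p\|_N\le\epsilon.
\end{equation}
Formula (\ref{formula}) is the case $\cA=\{a\}$ of the following theorem, after scaling.

\begin{theorem}\label{dual}
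For every $r\in\N\cup\{\infty\}$ and every such family $\cA$,
$$
\kappa_r(\cA)=\Delta_r(\cA).
$$
\end{theorem}

\begin{proof}
Lemma~\ref{abel} gives $\kappa_r(\cA)\le\Delta_r(\cA)$. For the other inequality, let $0<\epsilon<\Delta_r(\cA)$. We first claim that for all $F$, $M$ and $N_0$ there are $N\ge N_0$ and $a\in\cA$ with
\begin{equation}\label{far}
\|a-p\|_N>\epsilon\quad\text{for all }p\in\cM(F,M).
\end{equation}

Suppose this fails for some $F$, $M$, $N_0$. Fix $\theta>1$ with $\theta\epsilon<\Delta_r(\cA)$, and divide $\N$ into the blocks $I_j=\N\cap(\theta^{j-1},\theta^j]$, $j\ge0$. Given $a\in\cA$, choose $p^j\in\cM(F,M)$ minimizing $\sum_{n\in I_j}|a_n-p^j_n|$. Let $\tilde p$ agree with $p^j$ on $I_j$ for each $j$. An interval $[2^i,2^{i+1}]$ meets at most $D=2+\log2/\log\theta$ blocks, so $\tilde p\in\cM(F,4DM)$.

For $N\ge N_0$, let $N'\le\theta N$ be the last element of the block containing $N$. By assumption some $p\in\cM(F,M)$ has $\|a-p\|_{N'}\le\epsilon$. Comparing block by block,
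$$
\sum_{n\le N}|a_n-\tilde p_n|\le\sum_{n\le N'}|a_n-p_n|\le\theta\epsilon N.
$$
Thus $\Delta_r(\cA)\le\theta\epsilon$. This contradiction proves the claim.

Let $\cB$ be the set of pairs $(b,N)$ such that $b$ is $1$-bounded and $|\langle b,a\rangle_N|\ge\epsilon$ for some $a\in\cA$. Given a finite $F\subset\cP_r$ and $k\in\N$, take $N\ge k$ and $a\in\cA$ satisfying (\ref{far}) with $M=2k$. In $\mathbb C^N$, the convex set $a-\cM(F,2k)$ misses the $\|\cdot\|_N$-ball of radius $\epsilon$. By the separation theorem there is a $1$-bounded $b$ with
$$
\operatorname{Re}\langle b,a-p\rangle_N\ge\epsilon\quad\text{for all }p\in\cM(F,2k).
$$
Taking $p=0$ shows that $(b,N)\in\cB$. Multiplying $p$ by numbers of modulus one shows that $|\langle b,p\rangle_N|\le1$ on $\cM(F,2k)$. With $p=k1_{[1,m]}e(P)$ we get $\Phi_{b,N}\le1/k$ on $F$. So $\cB(F,k)$ is non-empty.

Now Proposition~\ref{select} and Lemma~\ref{glue} give, for each $0<\delta<1$, a $1$-bounded oscillating sequence $c$ of order $r$ such that $\sup_{a\in\cA}|\langle c,a\rangle_N|\ge\epsilon-2\delta$ for infinitely many $N$. Hence $\kappa_r(\cA)\ge\epsilon$.
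\end{proof}

For unbounded weights we need approximations whose size does not depend on $\epsilon$.

\begin{lemma}\label{trunc}
If $\Delta_r(\cA)=0$, then for every $0<\epsilon<1$ there are $F$, $M$, $N_0$ such that (\ref{approx}) holds with $\sup_n|p_n|\le2$.
\end{lemma}

\begin{proof}
Start from (\ref{approx}) with $\epsilon/2$. The sequences in $\cM(F,M)$ take values in a fixed disk. On that disk, approximate the nearest point projection onto the closed unit disk within $\epsilon/2$ by a polynomial $Q(z,\bar z)$. The sequences $p'=Q(p,\bar p)$ lie in a single set $\cM(F',M')$ with $F'\subset\cP_r$. They satisfy $|p'_n|\le2$ and $|a_n-p'_n|\le|a_n-p_n|+\epsilon/2$.
\end{proof}

\begin{proposition}\label{family}
The following are equivalent.
\begin{enumerate}
\item $\kappa_r(\cA)=0$, that is, $\Delta_r(\cA)=0$.
\item $\sup_{a\in\cA}|\langle c,a\rangle_N|\to0$ for every oscillating sequence $c$ of order $r$ satisfying (\ref{ui}).
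\item The same holds for every oscillating sequence of order $r$ with values $\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1) and take $p$ from Lemma~\ref{trunc}. For $N\ge N_0$ and $R>0$,
$$
|\langle c,a\rangle_N|\le|\langle c,p\rangle_N|+R\epsilon+\frac3N\sum_{n\le N,\ |c_n|>R}|c_n|.
$$
By Lemma~\ref{abel} the first term tends to zero uniformly in $a$. Letting $N\to\infty$, then $\epsilon\to0$, then $R\to\infty$, we obtain (2). Clearly (2) implies (3).

If (1) fails, then $|\langle c,a^k\rangle_{N_k}|$ is bounded away from zero for some $1$-bounded oscillating $c$ of order $r$, some $a^k\in\cA$ and some $N_1<N_2<\cdots$. The real and imaginary parts of $c$ are oscillating of order $r$, because $\cP_r=-\cP_r$. After passing to a subsequence we may therefore take $c$ real. Lemma~\ref{signs} shows that (3) fails.
\end{proof}

Applying this to single observables, we obtain the characterization for every order.

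\begin{theorem}\label{allorders}
Let $r\in\N\cup\{\infty\}$. A flow is linearly disjoint from all oscillating sequences of order $r$ satisfying (\ref{ui}) if and only if all its observables are in the mean closure of $\cM_r$. Otherwise, disjointness already fails for an oscillating sequence of order $r$ with values $\pm1$.
\end{theorem}

For the flows of~\cite[Theorem 3]{J3}, constant amplitudes suffice for this approximation.

\begin{corollary}
For each $r$, the class of flows which are linearly disjoint from all bounded oscillating sequences of order $r$ is closed under finite and countable products.
\end{corollary}

\begin{proof}
For $1$-bounded $a$ and $a'$ we have
$$
\|aa'-pp'\|_N\le\|a-p\|_N+\sup_n|p_n|\cdot\|a'-p'\|_N.
$$
Choosing first $p$ and then $p'$, we see that the mean closure of $\cM_r$ is an algebra. It is closed under uniform limits. The Stone--Weierstrass theorem and Theorem~\ref{allorders} finish the proof.
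\end{proof}

\section{\bf Disjointness}

We now come to the main result of this paper.

\begin{theorem}\label{main}
For a flow $\cX=(X,T)$ the following are equivalent.
\begin{enumerate}
\item $\cX$ is {\bf PMAP}.
\item Every oscillating sequence satisfying (\ref{ui}) is linearly disjoint from $\cX$.
\item Every oscillating sequence with values $\pm1$ is linearly disjoint from $\cX$.
\item Every observable of $\cX$ is in the mean closure of $\cM_1$.
\end{enumerate}
The equivalence also holds for each point $x\in X$ separately. If these conditions hold, then each minimal subset is uniformly {\bf PMAP}, and for $c$ as in {\rm(2)} and $f\in C(X)$ the limit (\ref{disj}) is uniform on each minimal subset.
\end{theorem}

Since (\ref{growth}) implies (\ref{ui}), this contains the theorem of Fan and Jiang, by Proposition~\ref{contain}. We first prove a version for sequences. Recall that $\cP_1=\T$.

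\begin{proposition}\label{periods}
Let $\cA$ be a non-empty family of $1$-bounded sequences. Then $\kappa_1(\cA)=0$ if and only if for every $\epsilon>0$ there are $C\ge1$ and a relatively dense set $B\subset\N$ such that
\begin{equation}\label{ap}
\|S^ha-a\|_N\le\epsilon\qquad(a\in\cA,\ h\in B,\ N\ge Ch).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $\kappa_1(\cA)=0$ and let $\epsilon>0$. By Theorem~\ref{dual} we have (\ref{approx}) for some $F\subset\T$, $M$ and $N_0$. If $V(b)\le M$ and $h\le N$, then
\begin{align*}
\sum_{n\le N}|b_{n+h}-b_n|&\le\sum_{m<2N}\min(m,h)\,|b_{m+1}-b_m|\\
&\le M\sqrt h\sum_{2^j<2N}2^{(j+1)/2}\le7M\sqrt{hN}.
\end{align*}
Also $\|S^h(a-p)\|_N\le2\|a-p\|_{2N}$. So for $a\in\cA$ and $N\ge\max(h,N_0)$,
$$
\|S^ha-a\|_N\le3\epsilon+M\sum_{t\in F}\Big(|e(ht)-1|+7\sqrt{h/N}\Big).
$$
The set $B$ of those $h$ with $M\sum_{t\in F}|e(ht)-1|<\epsilon$ is relatively dense, being a set of return times of a rotation of a torus. If $C$ is large, the right side is at most $5\epsilon$ for $h\in B$ and $N\ge Ch$.

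Conversely, assume (\ref{ap}) for every $\epsilon$. Let $c$ be a $1$-bounded oscillating sequence, let $a^k\in\cA$ and let $N_k\to\infty$. It suffices to show that $\langle c,a^k\rangle_{N_k}\to0$ along a subsequence. Put
$$
A_k(t)=\sum_{n\le N_k}a^k_ne(-nt),\qquad d\sigma_k(t)=\frac1{N_k}|A_k(t)|^2\,dt.
$$
The measures $\sigma_k$ on $\T$ have mass at most $1$, and we may assume that they converge weakly to a measure $\sigma$. We will show that almost all of the mass of $\sigma_k$ lies within $O(1/N_k)$ of a fixed finite set.

By Parseval's identity, for $h\le N_k$,
$$
\int|e(ht)-1|^2\,d\sigma_k\le2\|S^ha^k-a^k\|_{N_k}+\frac{2h}{N_k}.
$$
So for every $\epsilon>0$ there are $C\ge1$ and a relatively dense $B$ with
\begin{equation}\label{spec}
\int|e(ht)-1|^2\,d\sigma_k\le\epsilon^2\qquad(h\in B,\ h\le N_k/C).
\end{equation}
Letting $k\to\infty$, we get
\begin{equation}\label{speclim}
\int|e(ht)-1|^2\,d\sigma\le\epsilon^2\qquad(h\in B).
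\end{equation}
Let $\sigma'$ be the continuous part of $\sigma$. Since $B$ has positive lower density, Wiener's lemma gives $\inf_{h\in B}|\widehat{\sigma'}(h)|=0$. Then (\ref{speclim}) gives $2\sigma'(\T)\le\epsilon^2$. As $\epsilon$ is arbitrary, $\sigma$ is purely atomic.

Let $\alpha$ be an atom of $\sigma$, of mass $w\le1$. By (\ref{speclim}), $|e(h\alpha)-1|\le\epsilon/\sqrt w$ for all $h\in B$. Let $L$ be such that $B$ meets every interval $[h,h+L]$, and put
$$
U=\Big\{t\;\Big|\;\|t-\alpha\|<\frac{\epsilon}{2\pi L}\Big\},\qquad H_k=\Big\lceil\frac{N_k}{2C}\Big\rceil.
$$
Take $k$ so large that $H_k+L\le N_k/C$. For $1\le h\le H_k$ choose $h'\in B\cap[h,h+L]$. For $t\in U$,
$$
|e(h(t-\alpha))-1|\le\epsilon+|e(h't)-1|+\epsilon/\sqrt w.
$$
Therefore (\ref{spec}) gives
$$
\int_U|e(h(t-\alpha))-1|^2\,d\sigma_k\le9\epsilon^2/w\qquad(1\le h\le H_k).
$$
We average this over $h$, using
$$
\frac1H\sum_{h=1}^H|e(hu)-1|^2\ge2-\frac1{H\|u\|}\ge1\qquad\text{if }\|u\|\ge1/H.
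$$
Since $U$ is open, $\liminf_k\sigma_k(U)\ge w$. We obtain
$$
\liminf_{k\to\infty}\sigma_k\big(\{t\;|\;\|t-\alpha\|\le2C/N_k\}\big)\ge w-9\epsilon^2/w.
$$

Now let $\eta>0$. Choose a finite set $F$ of atoms with $\sigma(\T\setminus F)<\eta^2/2$, and apply the last inequality to each of them with a sufficiently small $\epsilon$. Let $E_k$ be the set of points within $2C/N_k$ of $F$. Its arcs are disjoint for large $k$, and $\sigma_k(\T)\to\sigma(\T)$. Hence $\sigma_k(\T\setminus E_k)\le\eta^2$ for large $k$.

With $\Gamma_k(t)=\sum_{n\le N_k}c_ne(nt)$ we have
$$
\langle c,a^k\rangle_{N_k}=\frac1{N_k}\int_\T A_k(t)\Gamma_k(t)\,dt.
$$
Since $\int|\Gamma_k|^2\le N_k$, the Cauchy--Schwarz inequality shows that $\T\setminus E_k$ contributes at most $\eta$. For $|u|\le2C/N_k$, the amplitude $b_n=e(u\min(n,N_k))$ has $V(b)\le1+4\pi C$. So Lemma~\ref{abel} gives $\sup_{E_k}|\Gamma_k|=o(N_k)$. As $|A_k|\le N_k$ and $E_k$ has length $O(1/N_k)$, the contribution of $E_k$ is $o(1)$. Thus $\limsup_k|\langle c,a^k\rangle_{N_k}|\le\eta$ for every $\eta>0$.
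\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $d\le1$, and we consider only $f\in C(X)$ with $\|f\|_\infty\le1$. Write $f_x=(f(T^nx))_{n\ge1}$ and $\cA(f,Y)=\{f_x\;|\;x\in Y\}$. We claim that for non-empty $Y\subset X$,
\begin{equation}\label{bridge}
Y\text{ is uniformly {\bf PMAP}}\iff\kappa_1(\cA(f,Y))=0\text{ for all }f.
\end{equation}
For each $f$ and $\eta>0$ there is a constant $D$ with $|f(x)-f(y)|\le\eta+D\,d(x,y)$. So the left side implies (\ref{ap}) for $\cA(f,Y)$, and Proposition~\ref{periods} gives the right side. For the converse, let $x_1,\dots,x_m$ be $\epsilon$-dense in $X$ and put $f^i=d(\cdot,x_i)$. Then
\begin{equation}\label{net}
d(x,y)\le2\epsilon+\sum_{i=1}^m|f^i(x)-f^i(y)|.
\end{equation}
The finite union $\bigcup_i\cA(f^i,Y)$ has $\kappa_1=0$. Applying Proposition~\ref{periods} to it with $\epsilon/m$, we get $\bar d_N(x,T^hx)\le3\epsilon$ for $x\in Y$, $h\in B$ and $N\ge Ch$. This proves (\ref{bridge}).

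The equivalence of (1)--(4), point by point, follows from (\ref{bridge}) with $Y=\{x\}$ and from Proposition~\ref{family}.

Now let $K$ be a minimal set all of whose points are {\bf PMAP}. By (\ref{bridge}) and Proposition~\ref{family}, it remains to prove that $\kappa_1(\cA(f,K))=0$ for each $f$. Suppose not. Then there are a $1$-bounded oscillating sequence $c$, a number $0<\eta<1$, points $y_k\in K$ and $N_k\to\infty$ with $|\langle c,f_{y_k}\rangle_{N_k}|>2\eta$. Consider the open subsets of $K$
$$
U_k=\{z\in K\;|\;|\langle S^jc,f_z\rangle_{N_k}|>\eta\text{ for some }0\le j\le N_k\}.
$$
Let $O\subset K$ be open and non-empty. By minimality there is $J$ such that each $y_k$ has an iterate $z=T^jy_k\in O$ with $0\le j\le J$. The number $\langle S^jc,f_z\rangle_{N_k}$ differs from $\langle c,f_{y_k}\rangle_{N_k}$ by at most $2J/N_k$. So $U_k$ meets $O$ for all large $k$.

By Baire's theorem, some $z\in K$ belongs to $U_k$ for infinitely many $k$. For these $k$ let $j_k\le N_k$ be a corresponding shift, and put $b^k=S^{j_k}c$. For every $t\in\T$,
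$$
\Phi_{b^k,N_k}(t)\le4\Phi_{c,2N_k}(t)\to0.
$$
Lemma~\ref{glue} with $\delta=\eta/4$ now gives $\kappa_1(\{f_z\})\ge\eta/2$. By (\ref{bridge}), $z$ is not {\bf PMAP}, which is a contradiction.
\end{proof}

As a consequence, the hypothesis {\bf MMLS} is necessary among flows whose Wiener--Wintner averages converge everywhere.

\begin{corollary}
Suppose $\cX$ is linearly disjoint from all bounded oscillating sequences, and the limit
$$
L_tf(x)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(T^nx)e(-nt)
$$
exists for all $f\in C(X)$, $x\in X$ and $t\in\T$. Then $\cX$ is {\bf MMLS}.
\end{corollary}

\begin{proof}
Let $K$ be minimal and $\|f\|_\infty\le1$. The function $L_tf$ is of the first Baire class on $K$. So for each $\eta>0$ it varies by less than $\eta$ on some non-empty open $O\subset K$. Since $L_tf\circ T=e(t)L_tf$, the same holds on each of the sets $K\cap T^{-n}O$, and these cover $K$. Hence $L_tf$ is continuous on $K$.

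By Theorem~\ref{main}, Lemma~\ref{trunc} applies to $\cA(f,K)$. Given $\epsilon$, take $F$ and $M$ from that lemma. For $x\in K$ let $p$ be the approximation to $f_x$, and put
$$
v_n=f(T^nx)-\sum_{t\in F}L_tf(x)e(nt).
$$
Lemma~\ref{abel} applies to $\bar v$ and $F$, so $\langle\bar v,v\rangle_N=\langle\bar v,f_x-p\rangle_N+o(1)$. Since $|f_x-p|\le3$, the Cauchy--Schwarz inequality gives $\limsup_N\langle\bar v,v\rangle_N\le3\epsilon$. Therefore, for $x,y\in K$,
$$
\limsup_{N\to\infty}\|f_x-f_y\|_N\le2\sqrt{3\epsilon}+\sum_{t\in F}|L_tf(x)-L_tf(y)|.
$$
So the left side tends to zero uniformly as $d(x,y)\to0$. By (\ref{net}), $K$ is {\bf MLS}.
\end{proof}

\begin{remark}
The uniformity on minimal sets is special to order one. Let $\alpha$ be irrational and $r\ge2$. The minimal flow $T(x,y)=(x+\alpha,y+x)$ on $\T^2$ satisfies the condition of Theorem~\ref{allorders}. For $f(x,y)=e(y)$, the family $\cA(f,\T^2)$ contains $e(P_x)$ for all $x$, where $P_x(n)=nx+\binom n2\alpha$. Given a finite $F\subset\cP_r$, choose $x$ such that no $P-P_x$ with $P\in F$ is a torsion element. By Lemmas~\ref{weyl} and~\ref{abel}, $\langle e(-P_x),e(P_x)-p\rangle_N\to1$ for all $p\in\cM(F,M)$. Thus $\kappa_r(\cA(f,\T^2))=\Delta_r(\cA(f,\T^2))=1$.
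\end{remark}

\section{\bf The Growth Condition}

The hypothesis (\ref{ui}) is sharp in two senses. The second shows in particular that one cannot take $\lambda=1$ in (\ref{growth}).

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item A sequence $c$ satisfies (\ref{disj}) for all flows, all continuous $f$ and all {\bf PMAP} points $x$ if and only if it is oscillating and satisfies (\ref{ui}).
\item Let $\phi:[0,\infty)\to[0,\infty)$. If $\phi(t)/t\to\infty$ as $t\to\infty$, then every oscillating sequence with $\sum_{n\le N}\phi(|c_n|)=O(N)$ is linearly disjoint from all {\bf PMAP} flows. Otherwise, some such sequence fails to be linearly disjoint from an {\bf MMA} and {\bf MMLS} flow.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbb D$ be the closed unit disk. Any $1$-bounded sequence $a$ is observed in the shift on $\mathbb D^{\{0,1,2,\dots\}}$, at the point $x_a=(0,a_1,a_2,\dots)$.

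(1) Sufficiency is part of Theorem~\ref{main}. Rotations of the circle show that $c$ must be oscillating. Suppose (\ref{ui}) fails. Put $\nu(E)=\limsup_N\|c1_E\|_N$ and $E_k=\{n\;|\;|c_n|>k\}$. There is $0<\eta<1$ with $\nu(E_k)>\eta$ for all $k$.

Go through $E_k$ in increasing order, and keep $n$ if the number of elements kept, including $n$, is then at most $n/k$. The resulting set $E_k'$ has at most $N/k$ elements in each $[1,N]$. If only finitely many elements are discarded, then $\nu(E'_k)=\nu(E_k)>\eta$. Otherwise, more than $n/k-1$ elements are kept before each discarded $n$, and so $\nu(E_k')\ge1>\eta$.

Starting with $N_0=1$, we can thus choose $N_k\ge2N_{k-1}$ such that the sum of $|c_n|$ over $E_k'\cap(N_{k-1},N_k]$ exceeds $\eta N_k$. Let $E$ be the union of these sets. For $N_{k-1}<N\le N_k$ it has at most $N/k+\sum_{1\le i<k}N_i/i=o(N)$ elements in $[1,N]$. Put $a_n=\bar c_n/|c_n|$ on $E$ and $a_n=0$ elsewhere. Then $x_a$ is mean attracted to the fixed point $0$, so it is {\bf PMAP} by Proposition~\ref{contain}. But $\langle c,a\rangle_{N_k}>\eta$ for all $k\ge1$.

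(2) If $\phi(t)/t\to\infty$, the moment condition implies (\ref{ui}). Otherwise there are $t_k\ge1$ with $t_k\to\infty$ and $\phi(t_k)=O(t_k)$. Let $q_k=\lceil t_k\rceil$, and choose integers $L_k\to\infty$ such that $N_k=q_kL_k$ satisfies $N_{k+1}\ge2N_k$. Define
$$
c_{q_kj}=t_ke(\sqrt2\,j^2)\qquad(L_k<j\le2L_k),
$$
and $c_n=0$ for all other $n$. The $k$-th block lies in $(N_k,2N_k]$, and $L_k\phi(t_k)=O(N_k)$. So $\sum_{n\le N}\phi(|c_n|)=O(N)$. Lemma~\ref{weyl} and the compactness of $\T$ give
$$
\sup_{\beta\in\T}\,\max_{m\le2L}\Big|\sum_{j\le m}e(\sqrt2\,j^2+\beta j)\Big|=o(L).
$$
Hence the partial sums of $c_ne(nt)$ over the $k$-th block are $o(N_k)$, and $c$ is oscillating.

Put $a_n=\bar c_n/|c_n|$ on the support of $c$ and $a_n=0$ elsewhere. The gaps in this support tend to infinity. So every point $y$ in the orbit closure of $x_a$ satisfies $\bar d_N(y,0)\to0$, and this orbit closure is {\bf MMA} and {\bf MMLS}. But $\langle c,a\rangle_{2N_k}\ge t_kL_k/(2N_k)\ge1/4$.
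\end{proof}

Part (1) concerns single orbits. We do not assert that (\ref{ui}) is necessary for disjointness from flows all of whose points are {\bf PMAP}.

\section{\bf Furstenberg Skew Products on the $2$-Torus}

Furstenberg~\cite{Fu} constructed minimal analytic skew products on $\T^2$ which are not uniquely ergodic, and Liu and Sarnak~\cite{LS} proved M\"obius disjointness for his example. Minimal distal flows of bounded mean complexity which are not {\bf MLS} appear in~\cite{HLTXY}. Here we apply Theorem~\ref{main} to a family built by Furstenberg's method.

Let $q_1=4$ and $q_{k+1}=4^{kq_k}$. The number $\alpha=\sum_k1/q_k$ is irrational. Put $\theta_k=q_k\sum_{j>k}1/q_j$. Then
$$
q_k\alpha\equiv\theta_k\pmod 1,\qquad\frac{q_k}{q_{k+1}}<\theta_k<\frac{2q_k}{q_{k+1}},\qquad\theta_{k+1}\le\frac{\theta_k}{10}.
$$
For a real $1$-bounded sequence $u$, let $g_k(x)=u_k\sin2\pi q_kx$ and
$$
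\varphi_n(x)=\sum_{k=1}^\infty\big(g_k(x+n\alpha)-g_k(x)\big),\qquad T_u(x,y)=(x+\alpha,\,y+\varphi_1(x)).
$$
The map $T_u$ is real analytic and preserves Lebesgue measure. Its iterates are $T_u^n(x,y)=(x+n\alpha,y+\varphi_n(x))$. We use the metric $\|x-x'\|+\|y-y'\|$ on $\T^2$.

\begin{theorem}\label{skew}
The flow $(\T^2,T_u)$ is {\bf MMA} and {\bf MMLS} if and only if $\sum|u_k|<\infty$. It is {\bf PMAP} if and only if $\sum u_k^2<\infty$. For $u\in\ell^2\setminus\ell^1$ it is minimal and not uniquely ergodic.
\end{theorem}

\begin{proof}
If $u\in\ell^1$, then $g=\sum g_k$ is continuous, and $(x,y)\mapsto(x,y-g(x))$ conjugates $T_u$ to a translation. So the flow is {\bf MMA} and {\bf MMLS}.

Next we show that $T_u$ is minimal if $u\notin\ell^1$. By the classical criterion for group extensions (see~\cite{Pa}), $T_u$ is minimal unless $e(l\varphi_1(x))=G(x+\alpha)/G(x)$ for some integer $l\ne0$ and some continuous $G$ of modulus one. In the latter case write $G(x)=e(jx+\psi(x))$, with $j\in\mathbb Z$ and $\psi:\T\to\mathbb R$ continuous. The function $l\varphi_1(x)-\psi(x+\alpha)+\psi(x)$ is constant, and its integral is zero. Hence, up to a constant, $\sum u_k\sin2\pi q_kx$ is the Fourier series of $\psi/l$. By Sidon's theorem, a lacunary Fourier series of a bounded function converges absolutely~\cite[Chapter VI]{Z}. So $u\in\ell^1$.

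If $u\in\ell^2\setminus\ell^1$, then $g=\sum g_k$ converges in $L^2$, and $e(y-g(x))$ is a non-constant invariant function for Lebesgue measure. So $T_u$ is minimal and not uniquely ergodic. It is not {\bf MMLS}, since a minimal {\bf MLS} flow is uniquely ergodic~\cite{Fo}.

Now we prove that $T_u$ is {\bf PMAP} if $u\in\ell^2$. For $h\in\N$ put $v_k=u_k\sin\pi h\theta_k$, so that
\begin{equation}\label{cocycle}
\varphi_h(x)=\sum_k2v_k\cos(2\pi q_kx+\pi h\theta_k).
\end{equation}
Let $z=(x,y)$. The second coordinates of $T_u^{n+h}z$ and $T_u^nz$ differ by
$$
\varphi_h(x+n\alpha)=\sum_k\big(\beta_ke(n\theta_k)+\bar\beta_ke(-n\theta_k)\big),\qquad|\beta_k|=|v_k|,
$$
where $\beta_k$ does not depend on $n$. Fix $m$ and $N$, and split the sum into three parts. The terms with $k\le m$ add up to at most $2\pi\|h\alpha\|\sum_{k\le m}q_k\le4\pi q_m\|h\alpha\|$. The terms with $k>m$ and $\theta_k<1/N$ add up to at most $2\pi h\sum_{\theta_k<1/N}\theta_k\le7h/N$. The frequencies $\pm\theta_k$ of the remaining terms are $1/(2N)$-separated in $\T$. For $\delta$-separated points $t_i$, the large sieve inequality~\cite{Mo} states that
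$$
\sum_{n\le N}\Big|\sum_iw_ie(nt_i)\Big|^2\le(N+\delta^{-1})\sum_i|w_i|^2.
$$
Altogether,
$$
\bar d_N(z,T_u^hz)\le(1+4\pi q_m)\|h\alpha\|+\frac{7h}N+\Big(6\sum_{k>m}u_k^2\Big)^{1/2}.
$$
Choose $m$ large, then $B=\{h\;|\;\|h\alpha\|<\delta\}$ with $\delta$ small, and then $C$ large. This shows that $\T^2$ is uniformly {\bf PMAP}.

Conversely, suppose $T_u$ is {\bf PMAP}. To prove $u\in\ell^2$ we may assume $u\notin\ell^1$. Then $\T^2$ is minimal, hence uniformly {\bf PMAP} by Theorem~\ref{main}. Integrating the inequality of Definition~\ref{pmap} against Lebesgue measure, we find a relatively dense $B$ such that $\int\|\varphi_h(x)\|\,dx\le1/(8\pi)$ for $h\in B$. Thus
\begin{equation}\label{big}
\Big|\int_\T e(\varphi_h(x))\,dx\Big|\ge\frac34\qquad(h\in B).
\end{equation}
By (\ref{cocycle}), $e(\varphi_h(x))=\prod_kG_k(q_kx)$, where $G_k(t)=e(2v_k\cos(2\pi t+\pi h\theta_k))$ is $8\pi^2$-Lipschitz. The modulus of $\int e(2v\cos2\pi t)\,dt$ is less than $1$ for $v\ne0$, and it equals $1-4\pi^2v^2+O(v^4)$ near $0$. So $|\int G_k|\le\exp(-\gamma v_k^2)$ for an absolute constant $\gamma>0$.

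Let $I_k=\int\prod_{j\le k}G_j(q_jx)\,dx$. This integrand is $16\pi^2q_k$-Lipschitz. Replacing it by its mean on each interval $[i/q_{k+1},(i+1)/q_{k+1})$, we get
$$
\Big|I_{k+1}-I_k\int G_{k+1}\Big|\le16\pi^2\frac{q_k}{q_{k+1}}.
$$
By iteration, for every $m$,
$$
\Big|\int_\T e(\varphi_h(x))\,dx\Big|\le\exp\Big(-\gamma\sum_{k>m}v_k^2\Big)+16\pi^2\sum_{k\ge m}\theta_k.
$$
Fix $m$ such that the last term is at most $1/4$. Then (\ref{big}) shows that
$$
\Psi(h)=\Big(\sum_ku_k^2\sin^2\pi h\theta_k\Big)^{1/2}
$$
is bounded on $B$. Since $|\Psi(h+1)-\Psi(h)|\le\pi(\sum\theta_k^2)^{1/2}$, it is bounded on $\N$. Each $\sin^2\pi h\theta_k$ has mean $1/2$ in $h$, so averaging $\Psi^2$ gives $\sum u_k^2<\infty$.

Finally, for $u\notin\ell^2$ the flow is not {\bf PMAP}. By Proposition~\ref{contain} it cannot be both {\bf MMA} and {\bf MMLS}.
\end{proof}

Taking $u_k=1/k$ in Theorem~\ref{skew} and using Theorem~\ref{main}, we get the following.

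\begin{corollary}
There is a minimal real analytic diffeomorphism of $\T^2$ which is not uniquely ergodic, and for which (\ref{disj}) holds uniformly in $x$ for every continuous $f$ and every oscillating sequence satisfying (\ref{ui}).
\end{corollary}

\section{\bf Flows on the Cylinder}

For $\beta>0$, consider the flow on $[0,1]\times\T$ defined by
$$
T_\beta(x,y)=\Big(\frac x{1+x},\ y+x^\beta\Big).
$$
For every $\beta$, the minimal sets are the fixed points $(0,y)$, and the invariant measures are the measures on $\{0\}\times\T$. So all these flows are {\bf MMLS}. Moreover all their points are mean almost periodic, because $d(T_\beta^nz,T_\beta^{n+1}z)\to0$.

\begin{proposition}
The flow $T_\beta$ is {\bf PMAP} if and only if $\beta\ge1$. It is {\bf MMA} if and only if $\beta>1$.
\end{proposition}

\begin{proof}
We use the metric $|x-x'|+\|y-y'\|$. Let $z=(x,y)$ with $x>0$. Then $T_\beta^nz=(x_n,y_n)$, where $x_n=1/(n+1/x)$ and $y_{n+1}-y_n=x_n^\beta$.

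If $\beta\ge1$, then $d(T_\beta^nz,T_\beta^{n+h}z)\le2\min(1,h/n)\le2\sqrt{h/n}$. So $\bar d_N(z,T_\beta^hz)\le4\sqrt{h/N}$, and $z$ is {\bf PMAP} with $B=\N$. If $\beta>1$, every orbit converges to a fixed point, so the flow is {\bf MMA}.

If $\beta=1$, then $y_n-\log n$ converges. Given $y^*\in\T$, there are arbitrarily large $N$ such that $\|y_n-y^*\|\ge1/4$ for all $n\in[0.9N,N]$. Hence $\limsup_N\bar d_N(z,(0,y^*))\ge1/40$, and the flow is not {\bf MMA}.

Let $\beta<1$. By the Kusmin--Landau inequality, an exponential sum is $O(1/\delta)$ if the increments of its phase are monotone and lie in $[j+\delta,j+1-\delta]$ for some integer $j$. The increments of $nt-y_n$ are $t-x_n^\beta$. So $\sum_{n\le N}e(nt-y_n)$ is bounded for each $0<t<1$, and it is $O(N^\beta)$ for $t=0$. Thus $c_n=e(-y_n)$ is oscillating, and its correlation with the observable $e(y_n)$ is $1$. By Theorem~\ref{main} the flow is not {\bf PMAP}, and by Proposition~\ref{contain} it is not {\bf MMA}.
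\end{proof}

So no condition on the minimal sets and the invariant measures alone can characterize disjointness from oscillating sequences, and the proportionality in Definition~\ref{pmap} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{BFT} J. Bourgain, D. H. Fremlin and M. Talagrand, Pointwise compact sets of Baire-measurable functions. Amer. J. Math. 100 (1978), 845--886.

\bibitem{Da} H. Davenport, On some infinite series involving arithmetical functions (II). Quart. J. Math. 8 (1937), 313--320.

\bibitem{Fan} A. H. Fan, Oscillating sequences of higher orders and topological systems of quasi-discrete spectrum. arXiv:1802.05204.

\bibitem{FJ} A. H. Fan and Y. Jiang, Oscillating sequences, minimal mean attractability and minimal mean-Lyapunov-stability. arXiv:1511.05022.

\bibitem{Fo} S. Fomin, On dynamical systems with a purely point spectrum. Dokl. Akad. Nauk SSSR 77 (1951), 29--32.

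\bibitem{Fu} H. Furstenberg, Strict ergodicity and transformation of the torus. Amer. J. Math. 83 (1961), 573--601.

\bibitem{GT} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds. Ann. of Math. 175 (2012), 465--540.

\bibitem{HLTXY} W. Huang, J. Li, J.-P. Thouvenot, L. Xu and X. Ye, Bounded complexity, mean equicontinuity and discrete spectrum. arXiv:1806.02980.

\bibitem{HWY} W. Huang, Z. Wang and X. Ye, Measure complexity and M\"obius disjointness. arXiv:1707.06345.

\bibitem{HWZ} W. Huang, Z. Wang and G. Zhang, M\"obius disjointness for topological models of ergodic systems with discrete spectrum. arXiv:1608.08289.

\bibitem{J1} Y. Jiang, Higher order oscillating sequences, affine distal flows on the $d$-torus, and Sarnak's conjecture. arXiv:1612.04306.

\bibitem{J2} Y. Jiang, Zero entropy interval maps and MMLS-MMA property. arXiv:1708.05755.

\bibitem{J3} Y. Jiang, Orders of oscillation motivated by Sarnak's conjecture, Part II. arXiv:2201.08800.

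\bibitem{LSS} D. Lenz, T. Spindeler and N. Strungaru, Pure point spectrum for dynamical systems and mean almost periodicity. arXiv:2006.10825.

\bibitem{LSt} D. Lenz and N. Strungaru, Diffraction as a unitary representation and the orthogonality of measures with respect to the reflected Eberlein convolution. arXiv:2402.01044.

\bibitem{LOYZ} J. Li, P. Oprocha, Y. Yang and T. Zeng, On dynamics of graph maps with zero topological entropy. arXiv:1711.01101.

\bibitem{LTY} J. Li, S. Tu and X. Ye, Mean equicontinuity and mean sensitivity. Ergodic Theory Dynam. Systems 35 (2015), 2587--2612.

\bibitem{LS} J. Liu and P. Sarnak, The M\"obius function and distal flows. Duke Math. J. 164 (2015), 1353--1399.

\bibitem{LR} V. Losert and H. Rindler, Almost constant sequences. Ast\'erisque 61 (1979), 133--143.

\bibitem{Mo} H. L. Montgomery, The analytic principle of the large sieve. Bull. Amer. Math. Soc. 84 (1978), 547--567.

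\bibitem{Pa} W. Parry, Compact abelian group extensions of discrete dynamical systems. Z. Wahrsch. Verw. Gebiete 13 (1969), 95--113.

\bibitem{Ra} G. Rauzy, \'Etude de quelques ensembles de fonctions d\'efinis par des propri\'et\'es de moyenne. S\'eminaire de Th\'eorie des Nombres de Bordeaux, 1972--1973.

\bibitem{Sa} P. Sarnak, Three lectures on the M\"obius function, randomness and dynamics. Lecture notes, Institute for Advanced Study.

\bibitem{Shi} R. Shi, Equivalent definitions of oscillating sequences of higher orders. arXiv:1705.07827.

\bibitem{Z} A. Zygmund, Trigonometric Series, Vol. I. Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
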